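# Exact periods of equivariant $v_1$-self maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balderrama, Hou and Zhang constructed $K$-theory equivalences $\Sigma^VC(X)\to C(X)$ for fixed point free representations $V$ of cyclic $p$-groups and generalized quaternion groups. We extend their theorem to all finite $p$-groups, with no freeness assumption. In their setting we prove that their bound is necessary, apart from one 2-primary case in which we halve their period. At odd primes we give necessary and sufficient conditions for a large class of $(G,X,V)$. In particular, we find all periods of the Moore spectra $S/p^t$ for all abelian $p$-groups of odd order.

## 1. Introduction

Fix a prime $p$ and a group $G$ of order $p^n>1$. All spectra, and the Burnside ring $A(G)=\pi_0^GS$, are localized at $p$. Let $X\in A(G)$ have cardinality $|X|\ne0$, let $C(X)$ be its cofibre, and put $t=v_p|X|$. We assume $t\ge1$, since otherwise $C(X)=0$.

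Let $V$ be a complex representation of dimension $d>0$. Dimensions of representations are complex. We call $V$ a **period** of $X$ if some map $\Sigma^VC(X)\to C(X)$ is a $KU_G$-equivalence.

Call $d$ **admissible** if $(p-1)\mid d$ for odd $p$, or $4\mid d$ for $p=2$. Put $k=v_p(2d)$.

### Previous results

Adams [Ad] constructed the nonequivariant self maps, and Behrens–Carlisle [BC] constructed one for $G=C_2$ and $X=[C_2]$. The best explicit result I know is the following.

> **Theorem** (Balderrama–Hou–Zhang [BHZ, Theorem 1.0.1]). Suppose $G$ acts freely on the unit sphere $S(V)$, so that $G$ is cyclic or generalized quaternion. If $d$ is admissible, $k+1\ge n+t$, and $(p,t,k)\ne(2,1,n)$, then $V$ is a period of $X$.

Burklund–Hausmann–Levy–Meier [BHLM, Theorem 1.10] have since proved a periodicity theorem for all finite groups and all heights. It is asymptotic: it gives maps $\Sigma^{mV}F\to F$ on finite $G$-spectra $F$ for some unspecified $m$. It does not say which $m$ occur, and that is the question studied here.

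### New results

Fix a prime $\ell$ generating $(\mathbb Z/p^2)^\times$, with $\ell=3$ if $p=2$. Write $\psi=\psi^\ell$ for the Adams operation.

Suppose $\psi V=V$, as happens whenever $V$ has rational character. Then the reduction of $V$ modulo $\ell$ is defined over $\mathbb F_\ell$. Its nonzero vectors form a finite $G$-set $\Theta_V$, with
$$|\Theta_V^H|=\ell^{\dim V^H}-1 .$$

**Theorem A (all $p$-groups).** *Suppose that $\psi V=V$, that $d$ is admissible, and that*
$$\Theta_V=XY\quad\text{for some}\quad Y=\sum_{(H):\,V^H\neq0}y_H[G/H]\in A(G).$$
*If $p=2$, suppose also that $\det V$ is trivial and that $\operatorname{res}_HX\in4A(H)$ whenever $y_H$ is odd. Then $V$ is a period of $X$.*

*The hypotheses on $X$ hold, in particular, if*
$$v_p(\ell^{\dim V^H}-1)\ \ge\ n+v_p|X^H|\qquad\text{whenever }V^H\ne0,$$
*with strict inequality when $p=2$.*

The theorem of [BHZ] is the case in which only $H=1$ has $V^H\neq0$. In that case we also prove a converse.

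**Theorem B (free actions).** *Suppose $G$ acts freely on $S(V)$.*

1. *If $V$ is a period of $X$, then $d$ is admissible and $k+1\ge n+t$.*
2. *These conditions are sufficient if $(p,t,k)\neq(2,1,n)$. (This part is [BHZ].)*
3. *Suppose they hold and $(p,t,k)=(2,1,n)$. If some element of $G$ acts on $X$ with sign $-1$, then $V$ is a period of $X$. For cyclic $G$ the converse holds. For both types of group, $V$ is not a period of $X=2$.*

This settles the question of [BHZ] completely for cyclic groups. For example, let $n\ge3$ and let $L$ be a faithful character of $C_{2^n}$. The least multiple of $L$ that is a period of $[C_{2^n}/C_{2^{n-1}}]$ is $2^{n-1}L$, whereas [BHZ] gives $2^nL$.

Let $R=R(G)\otimes\mathbb Z_p$, a local ring with maximal ideal $\mathfrak m$. Let $\rho\in R$ be the cannibalistic class of $V$. Its character is
$$\rho(g)=\ell^{\dim V^g}\prod_{z\ne1}\frac{1-z^\ell}{1-z},\tag{1}$$
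where $z$ runs over the eigenvalues of $g$ on $V$.

**Theorem C (an exact criterion).** *Let $p$ be odd. Suppose $|X^g|\ne0$ for all $g\in G$, and choose $s$ with $p^s\in XR$. Consider the condition*
$$\psi(u)\rho\equiv u \pmod{XR}\quad\text{for some }u\in R^\times.\tag{K}$$

1. *Every period $V$ of $X$ satisfies* (K).
2. *Suppose every orbit occurring in $X$ embeds in $V$. Suppose also that $V^G\neq0$, or that some irreducible occurs in $V$ at least $2s\exp(G)$ times. Then* (K) *implies that $V$ is a period of $X$.*
3. *If $X^2\in p\mathfrak m$, then* (K) *is equivalent to*
$$(p-1)\mid d\qquad\text{and}\qquad\sum_{h\in H}\frac{p\dim V^h}{|X^h|}\in|H|\,\mathbb Z_{(p)}\ \text{ for all }H\le G .$$

The embedding hypothesis holds if $X$ is an integer or if $V$ contains the reduced regular representation. It cannot be dropped (§7). The hypothesis $X^2\in p\mathfrak m$ holds if $X\in pA(G)$. It also holds for every $X$ when $G$ is cyclic, because then $[G/H][G/H']=|G:H'|\,[G/H]$ for $H\le H'$.

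**Theorem D (Moore spectra).** *Let $p$ be odd. If there is a $KU_G$-equivalence $\Sigma^VS/p^t\to S/p^t$, then*
$$(p-1)\mid d\qquad\text{and}\qquad \sum_{h\in H}\dim V^h\equiv0\pmod{p^{t-1}|H|}\ \text{ for all }H\le G.\tag{$*$}$$
*The converse holds if $G$ is abelian or if $V^G\ne0$. For any given $G$, it holds for all but at most finitely many pairs $(V,t)$.*

I do not know whether exceptional pairs exist in Theorem D. Theorem B leaves open one case, apart from $X=2$: that of quaternion $G$ with $(t,k)=(1,n)$ and $X$ of trivial sign.

## 2. Preliminaries

**Cohomology theories.** For a finite $G$-spectrum $T$, let $h^*(T)$, $K^*(T)$ and $KO^*(T)$ denote its equivariant stable cohomotopy, complex $K$-theory and real $K$-theory, each tensored with $\mathbb Z_p$. By the Segal conjecture [C] and the Atiyah–Segal theorem [AS], these are the cohomology groups of the homotopy orbits $T_{hG}$ with coefficients in the $p$-completed spectra $S_p$, $KU_p$ and $KO_p$.

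We have $K^1(S^V)=0$ and $K^0(S^V)=R\beta$, where $\beta$ is the Thom class, and
$$\psi(r\beta)=\psi(r)\rho\beta .$$
If $4\mid d$ and $\det V$ is trivial, then $\beta$ is the complexification of a Thom class in $KO^0(S^V)$ [At], which we also call $\beta$. Write $\beta_0$ for the underlying nonequivariant class, and $\epsilon\colon R\to\mathbb Z_p$ for the augmentation.

Put $\nu=v_p(\ell^d-1)$. If $d$ is admissible, then $\nu=k+1$.

**The $e$-invariant.** The group $\pi_{V-1}=[S^{V-1},S^0]^G$ is finite, because every fixed sphere of $S^V$ has even real dimension. It therefore equals $h^1(S^V)$. The Hurewicz map for the fibre of $\psi-1$ on $KU_p$ is an $A(G)$-linear map
$$e\colon\pi_{V-1}\to K^0(S^V)/(\psi-1).$$
Restricting to the trivial group gives the complex $e$-invariant $e_0(\alpha)\in\mathbb Z/p^\nu$ of the underlying map. We use the following fact from [Ad, §12].

**(E)** Let $w\colon\Sigma^{2d-1}S/p^t\to S^0$ be a nonequivariant map. Then $w^*(1)$ generates $K^0(\Sigma^{2d-1}S/p^t)\cong\mathbb Z/p^t$ if and only if the $e$-invariant of $w$ on the bottom cell has order $p^t$.

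**Toda brackets.** There is an operation $\mathrm{Sq}_1\colon A(G)\to\pi_1^GS$, compatible with restriction, such that
$$2\,\mathrm{Sq}_1(a)=0,\qquad \mathrm{Sq}_1(a+b)=\mathrm{Sq}_1(a)+\mathrm{Sq}_1(b)+\eta ab .$$
If $X\alpha=0$, then $\mathrm{Sq}_1(X)\alpha\in\langle X,\alpha,X\rangle$. This is due to Baues–Muro [BM]; the equivariant form is in [BHZ, §3.3]. In particular $\mathrm{Sq}_1=0$ for odd $p$, and $\mathrm{Sq}_1(2a)=\eta a^2$.

The next lemma is Adams's criterion, as adapted in [BHZ, Lemma 2.0.1], stated as an equivalence.

**Lemma 1.** *$V$ is a period of $X$ if and only if some $\alpha\in\pi_{V-1}$ satisfies:*

* (i) *$e_0(\alpha)$ has order $p^t$;*
* (ii) *$X\alpha=0$;*
* (iii) *$\mathrm{Sq}_1(X)\alpha\in X\cdot h^0(S^V)$.*

*Proof.* Let $i\colon S^0\to C(X)$ and $q\colon C(X)\to S^1$ be the usual maps. A class $\alpha$ has the form $qvi$, with $v\colon\Sigma^VC(X)\to C(X)$, exactly when $X\alpha=0$ and $0\in\langle X,\alpha,X\rangle$. The bracket is a coset of $X\cdot\pi_V^GS$. Since $\mathbb Z_p$ is faithfully flat over $\mathbb Z_{(p)}$, these two conditions are (ii) and (iii).

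By (E), the underlying map of $v$ is a $KU$-equivalence exactly when (i) holds. In that case the cofibre $F$ of $v$ satisfies $K^*(G/H_+\wedge F)=0$ for all $H$, by the description through homotopy orbits. Hence $F$ is $KU_G$-acyclic. ∎

The last paragraph shows that, between finite $G$-spectra, every underlying $KU$-equivalence is a $KU_G$-equivalence.

**Galois conjugation.** Every irreducible representation $U$ of $G$ is monomial. For $a>0$ prime to $p$, raising monomial coordinates to the $a$-th power gives a $G$-map $S^U\to S^{\psi^aU}$. Its degree on each fixed sphere is a power of $a$, so it is a $p$-local stable equivalence (cf. [AT]).

Write $V\sim V'$ if $V'$ arises from $V$ by replacing irreducible summands with Galois conjugates. Then $S^V\simeq S^{V'}$, so being a period is invariant under $\sim$.

## 3. Proof of Theorem A

Let $E=K$ for odd $p$, and $E=KO$ for $p=2$. Let $B$ be $BU^\wedge_p$ or $BO^\wedge_2$ accordingly, and let $J\colon B\to BGL_1S_p$ classify the associated spherical fibration. The Adams conjecture [Q, Su] says that $J\circ(\psi-1)$ is null.

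Looping $J$ and subtracting $1$ gives, for each finite based $G$-complex $T$, a function
$$j\colon E^{-1}(T)\to h^0(T).$$
It is natural for based $G$-maps of spaces, and it is additive when $T$ is a suspension. This is the completed form of the classical equivariant $J$-homomorphism; see [B] for its history.

Let $j_0=j(\beta_0)\in\pi_{2d-1}S$. For admissible $d$, the $e$-invariant of $j_0$ generates $\mathbb Z/p^\nu$ [Ad].

**Lemma 2.** *Let $c\colon S(V)_+\to T$ be a based $G$-map, and let $\hat c$ be the composite $S^V\to\Sigma S(V)_+\to\Sigma T$. Suppose $\xi\in E^{-1}(T)=E^0(\Sigma T)$ satisfies $\hat c^*\xi\in(\psi-1)E^0(S^V)$. Then $\hat c^*j(\xi)=0$ in $h^1(S^V)$.*

*Proof.* By naturality we may take $T=S(V)_+$. Consider the exact sequence
$$[BG,GL_1S_p]\to[S(V)_{hG},GL_1S_p]\to[(S^V)_{hG},BGL_1S_p].$$
The unit $1+j(\xi)$ maps to $J(\hat c^*\xi)$, which is trivial by the Adams conjecture. So $1+j(\xi)$ is pulled back from $BG$, and hence so is $j(\xi)$. Its coboundary in $h^1(S^V)$ therefore vanishes. ∎

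**Step 1: an $A(G)$-linear map.** Let $A_V\subset A(G)$ be the ideal spanned by the $[G/H]$ with $V^H\neq0$. We construct an $A(G)$-linear map $\phi\colon A_V\to\pi_{V-1}$.

Let $Z$ be a finite $G$-set made of such orbits. Choose a $G$-map $\iota\colon Z\to S(V)$, and put
$$T_Z=\bigvee_{z\in Z}S^{\iota(z)^\perp},$$
using real orthogonal complements. Then $\Sigma T_Z=Z_+\wedge S^V$, so $\beta$ pulls back to a class $\beta_Z\in E^{-1}(T_Z)$. Set
$$j_Z=j(\beta_Z)\in h^1(Z_+\wedge S^V).$$

The nonempty spheres $S(V^H)$ are connected, so $\iota$ is unique up to $G$-homotopy. Thus $j_Z$ is independent of $\iota$ and is natural in $Z$. Define $\phi(Z)\in h^1(S^V)$ to be the transfer of $j_Z$.

By naturality $\phi$ is additive on disjoint unions. For any finite $G$-set $Z'$, the class $j_{Z'\times Z}$ is the pullback of $j_Z$, so $\phi(Z'\times Z)=[Z']\phi(Z)$. Thus $\phi$ extends to an $A(G)$-linear map on $A_V$. The underlying class of $\phi(Z)$ is $|Z|j_0$.

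**Step 2: $\phi(\Theta_V)=0$.** Let $H$ be an isotropy group of $\Theta_V$. Reduction modulo $\ell$ preserves the dimensions of fixed subspaces. Hence $V^H\ne0$, and $V^{H'}\subsetneq V^H$ for all $H'\supsetneq H$. So infinitely many unit vectors of $V$ have stabilizer exactly $H$.

We may therefore choose $\iota\colon\Theta_V\to S(V)$ injective. Let $c\colon S(V)_+\to T_{\Theta_V}$ be its Pontryagin–Thom collapse. Then $\hat c$ is the transfer map. By (1) and $\psi V=V$, we have $\rho=1+\Theta_V$ in $R$. Hence
$$\hat c^*\beta_{\Theta_V}=\Theta_V\cdot\beta=(\psi-1)\beta .$$
For $p=2$ this holds in $KO^0(S^V)$, because that group injects into $K^0(S^V)$. Lemma 2 now gives $\phi(\Theta_V)=0$.

**Step 3: the self map.** Take $\alpha=\phi(Y)$. Then $X\alpha=\phi(\Theta_V)=0$. Since $|X||Y|=\ell^d-1$, we have $v_p|Y|=\nu-t$, so $e_0(\alpha)$ has order $p^t$. Finally,
$$\mathrm{Sq}_1(X)\alpha=\sum y_H\operatorname{tr}_H^G\big(\mathrm{Sq}_1(\operatorname{res}_HX)\,j_{G/H}\big).$$
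This is zero for odd $p$. For $p=2$ each term vanishes, because $y_H$ is even or $\operatorname{res}_HX\in4A(H)$. By Lemma 1, $V$ is a period of $X$.

For the last assertion of the theorem, recall that any $|G|\mathbb Z_{(p)}$-valued function on conjugacy classes of subgroups is the function $H\mapsto|Y^H|$ for some $Y\in A(G)$ [tD, Chapter 1]. Choose $Y$ with $|Y^H|=|\Theta_V^H|/|X^H|$ when $V^H\ne0$, and $|Y^H|=0$ otherwise. Then $Y\in A_V$ and $XY=\Theta_V$. For $p=2$ the strict inequalities give $Y\in2A_V$. ∎

## 4. Proof of Theorem B

The fixed point free irreducibles of $G$ are all Galois conjugate. Let $d_0$ be the dimension of the sum of one $\psi$-orbit of them. Then $d_0$ is the order of $\ell$ modulo $p^n$. This is clear for cyclic $G$, and for quaternion $G$ both numbers equal $2^{n-2}$.

Hence, if $\nu\ge n$, we may use $\sim$ to arrange that $\psi V=V$. Put $\kappa=(\ell^d-1)/|G|$, and let $\mathrm{reg}$ be the regular representation. Then (1) gives $\rho=1+\kappa\,\mathrm{reg}$, so
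$$(\psi-1)(r\beta)=\big(\psi r-r+\kappa\,\epsilon(r)\,\mathrm{reg}\big)\beta.\tag{2}$$

### Part 1

Let $V$ be a period. For odd $p$, Lemma 1(i) gives $\nu\geq1$, so $d$ is admissible. For $p=2$, the underlying self map is a $KO$-equivalence. The groups $\pi_*(KO/2^t)$ vanish exactly in degrees $5,6,7$ modulo $8$, so $8\mid2d$.

We must show that $\nu\ge n+t$. If $\nu<n$, then $p^{n-\nu}V$ is a period for which $\nu=n$. So it suffices to prove the inequality when $\nu\ge n$, and we may use (2).

Since $\psi$ permutes the irreducibles, $R/(\psi-1)R$ is free on their orbits. The coefficient of the trivial representation in $\mathrm{reg}$ is $1$. By (2), the module
$$K^0(S^V)\big/\big((\psi-1)K^0(S^V)+\mathbb Z_p\,\mathrm{reg}\,\beta\big)\ \cong\ R\big/\big((\psi-1)R+\mathbb Z_p\,\mathrm{reg}\big)$$
is therefore torsion-free.

The group $\pi_{V-1}$ is finite, so $e(\alpha)$ is a multiple of $[\mathrm{reg}\,\beta]$ for every $\alpha$. Thus $e_0(\alpha)\in p^n\mathbb Z/p^\nu$, and Lemma 1(i) gives $t\le\nu-n$.

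### Part 2

Assume from now on that $d$ is admissible and $\nu\geq n+t$. We may take $\psi V=V$. For $p=2$ we have $2d_0\mid d$, so we may further take $V=V'\oplus\overline{V'}$ with $\psi V'=V'$. This makes $\det V$ trivial.

Now $\Theta_V=\kappa[G]=XY$ with $Y=(\kappa/|X|)[G]$. Theorem A applies unless $p=2$, $t=1$ and $\kappa/|X|$ is odd. That is exactly the excluded case.

### Part 3: existence

Here $\kappa/|X|$ is odd. By §3, the class $\alpha=\operatorname{tr}_1^Gj_0$ satisfies (i) and (ii), and
$$\mathrm{Sq}_1(X)\alpha=\operatorname{tr}_1^G(\eta j_0).$$
We must write this as $Xw$ with $w\in h^0(S^V)$.

Let $g$ act on $X$ with sign $-1$, and put $C=\langle g\rangle$. By Frobenius reciprocity it suffices to work $C$-equivariantly and find $w$ with $Xw=\operatorname{tr}_1^C(\eta j_0)$.

Let $N$ be the unit circle of a $C$-invariant complex line in $V$. Its normal bundle in $V$ descends to an orientable, hence trivial, bundle on the circle $N/C$. We obtain $C$-maps of spaces
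$$S^V\xrightarrow{\ c\ }N_+\wedge S^{2d-1}\xrightarrow{\ \pi\ }S^{2d-1},$$
where $c$ is the collapse and $\pi$ is the projection. Put $w=(\pi c)^*j_0$.

The group $KO^{-1}(S^V)\cong KO_C^{-1}(\mathrm{pt})$ is killed by $2$. By naturality of $j$,
$$2w=(\pi c)^*j(2\beta_0)=j\big(2(\pi c)^*\beta_0\big)=0 .$$

Let $\omega\in\pi^1((N/C)_+)$ be the fundamental class. The image of $X$ in $\pi^0((N/C)_+)$ is $|X|+\eta\omega$. Indeed, the map $\pi_1B\Sigma_m\to\pi_1S$ is the sign, and every generator of $C$ has sign $-1$ on $X$.

Collapsing onto $N$ and then onto one orbit in $N$ gives the transfer map. Since $|X|$ is even, we conclude that
$$Xw=|X|\,w+c^*(\omega\times\eta j_0)=\operatorname{tr}_1^C(\eta j_0).$$

### Part 3: nonexistence

Let $\mathcal J$ be the fibre of $\psi-1$ on $KO_2$, evaluated on homotopy orbits. Since $KO^1(S^V)=0$, we have $\mathcal J^1(S^V)=KO^0(S^V)/(\psi-1)$. There is also an exact sequence of $A(G)$-modules
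$$0\to Q\to\mathcal J^0(S^V)\to P\to0,\tag{3}$$
where $Q=KO^{-1}(S^V)/(\psi-1)$ and $P=KO^0(S^V)^\psi$. The group $KO^{-1}(S^V)$ has an $\mathbb F_2$-basis of classes $\eta U\beta$, with $U$ irreducible of real type.

Suppose $\alpha$ satisfies (i)–(iii). The argument of Part 1, with $RO(G)$ in place of $R(G)$, shows that the image of $\alpha$ in $\mathcal J^1(S^V)$ is $a[\mathrm{reg}\,\beta]=a\operatorname{tr}_1^G[\beta_0]$ for some $a$. By (i), $a$ is odd.

Since $\mathrm{Sq}_1(|X|)=\eta$, the class $\mathrm{Sq}_1(X)\alpha$ maps to
$$\tau=[\eta\,\mathrm{reg}\,\beta]\in Q .$$
As $\kappa$ is even, (2) shows that the coefficient of the trivial representation is well defined on $Q$. So $\tau\ne0$, while (iii) gives $\tau\in X\mathcal J^0(S^V)$.

For $X=2$ this is impossible, because $P$ is torsion-free and $2Q=0$.

Now let $G$ be cyclic. We claim that (3) splits $A(G)$-linearly. By (2), $r\beta\in P$ exactly when $\epsilon(r)=0$ and $\psi r=r$. The $\psi^3$-invariants of $RO(G)$ are the Burnside ring, so $P=I_A\beta$, where $I_A$ is the augmentation ideal of $A(G)\otimes\mathbb Z_2$.

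Let $F$ be the fibre of the transfer $S^0\to G_+$. Restriction $\pi_1^GS\to\pi_1S$ is onto, so $\pi_0^GF\otimes\mathbb Z_2=I_A$. The class $(\psi-1)\beta$ is a transfer, so the restriction of $\beta$ to $S^V\wedge F$ lifts to some $b\in\mathcal J^0(S^V\wedge F)$. Then $f\mapsto f^*b$, for $f\in I_A$, is the required splitting.

It follows that $\tau\in XQ$. Let $\sigma$ be the sign representation of $G$, and let $m_1,m_\sigma$ be the multiplicities of $1,\sigma$ in $\mathbb R[X]$. Then $X$ acts on $Q$ as $m_1+m_\sigma\sigma$, and $m_1+m_\sigma\equiv|X|\equiv0\pmod2$. Since $\tau\neq0$, the number $m_\sigma$ is odd. So $\det\mathbb R[X]=\sigma$, which says that a generator acts on $X$ with sign $-1$. ∎

## 5. Proof of Theorem C

From now on $p$ is odd, so condition (iii) is automatic.

### Part 1

Let $\alpha$ be as in Lemma 1, and write $e(\alpha)=[r\beta]$. Since $X\alpha=0$, we have $Xr\beta=(\psi-1)(u\beta)$ for some $u\in R$. Taking augmentations gives
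$$|X|\,\epsilon(r)=(\ell^d-1)\,\epsilon(u).$$
By (i), $v_p\epsilon(r)=\nu-t$. So $\epsilon(u)$ is a unit, hence $u$ is a unit, and (K) holds.

### Part 2

Let $\mathcal J$ now be the fibre of $\psi-1$ on $KU_p$. The map $\Omega^\infty S_p\to\Omega^\infty\mathcal J$ has a section as a map of spaces [M, V.4]. Hence $h^0(T)\to\mathcal J^0(T)$ is onto for every finite based $G$-complex $T$ (see also [BHZ, Proposition 3.2.1]). As in [BHZ], we use this by finding a suitable suspension spectrum.

For a complex representation $W$, put $D_W=\Sigma^{W-1}C(X)$. Since $X$ is not a zero divisor in $R$, we have $K^{-1}(D_W)=0$. Therefore
$$\mathcal J^0(D_W)=\big(K^0(S^W)/X\big)^\psi .$$

Thus (K) provides a class $b=u\beta\in\mathcal J^0(D_V)$. It suffices to lift $b$ to $w\in h^0(D_V)$. Indeed, $\alpha=w|_{S^{V-1}}$ then satisfies (ii), and it satisfies (i) by (E). After multiplying $X$ by a unit, we may assume that it has integer coefficients.

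*Case 1: $V^G\neq0$.* Write $V=\mathbb R\oplus V'$ and put $T=S^{V'}$, which is a suspension. Each orbit $G/H$ of $X$ embeds in $V'$. So $[G/H]$ is realized by a map of spaces
$$T\to G/H_+\wedge T\to T,$$
the collapse followed by the projection. Adding such maps in the suspension coordinate realizes $X$. Hence $D_V=T\wedge C(X)$ is the suspension spectrum of a finite $G$-complex, and $b$ lifts.

*Case 2: an irreducible $U_0$ occurs at least $2sm$ times, where $m=\exp(G)$.* Put $U=sm\,U_0$, and write $V=U\oplus W$ with $U\subset W$. Modulo $p$,
$$\lambda_{-1}(U_0)^{m}\equiv\psi^{m}\lambda_{-1}(U_0)=0 .$$
So the Euler class $\lambda_{-1}(U)$ lies in $p^sR\subset XR$.

Let $T=S(U)_+\wedge S^W$. This space is a suspension, because $U\subset W$ gives a nowhere zero equivariant section of $W$ over $S(U)$.

Every isotropy group of $V$ is an isotropy group of $W$. Indeed, $(x,y)\in U\oplus W$ has the same stabilizer as $x+zy\in W$ for a generic scalar $z$. As in Case 1, it follows that $T\wedge C(X)$ is the suspension spectrum of a finite $G$-complex.

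The inclusion $S^W\subset S^V$ gives a cofibre sequence
$$D_W\to D_V\to T\wedge C(X).$$
The restriction of $b$ to $D_W$ is $u\lambda_{-1}(U)\beta_W$, which is zero modulo $X$. So $b$ comes from $\mathcal J^0(T\wedge C(X))$, and every class in that group lifts to $h^0$. Hence $b$ lifts.

### Part 3

The group $\Gamma=(\mathbb Z/|G|)^\times$ acts on $R$ by Adams operations and is generated by $\psi$. For $y\in R\otimes\mathbb Q$, let $\bar y$ be its $\Gamma$-average. For a $\Gamma$-orbit $O$ of irreducible characters, let $\chi_O$ be the sum of its members.

**Lemma 3.** *For a $\Gamma$-invariant $f\in R\otimes\mathbb Q$, the following are equivalent:*

* (a) *$f=\bar y$ for some $y\in R$;*
* (b) *$\langle f,\chi_O\rangle\in\mathbb Z_p$ for all $O$;*
* (c) *$\sum_{h\in H}f(h)\in|H|\mathbb Z_p$ for all $H\le G$.*

*Proof.* Choose $\mu_O\in O$. The averages $\bar\mu_O$ form a basis of the invariants, and $f=\sum_O\langle f,\chi_O\rangle\bar\mu_O$. This proves (a)⇔(b).

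For odd $p$, all Schur indices of $G$ equal $1$ (Roquette). Every rational representation of $G$ is a virtual permutation representation (Ritter, Segal [Se]). So the $\chi_O$ span the same lattice as the characters $\operatorname{Ind}_H^G1$. Frobenius reciprocity gives (b)⇔(c). ∎

Let $I=\ker\epsilon$. We use the main algebraic theorem of Atiyah–Tall [AT, Part III]: for a $p$-group with $p$ odd, the cannibalistic class induces an isomorphism of coinvariants $I_\Gamma\cong(1+I)_\Gamma$. Since $I$ is a permutation module, the multiplicative group $(1+I)_\Gamma$ is torsion-free.

Both conditions in Part 3 imply $(p-1)\mid d$, so assume this. Then $\rho\in1+\mathfrak m$.

We have $X^{i-1}\in(p\mathfrak m)^{\lfloor(i-1)/2\rfloor}$ and $v_p(i!)\le\lfloor(i-1)/2\rfloor$. Hence $\exp$ and $\log$ are inverse bijections between $XR$ and $1+XR$.

Put $f(g)=p\dim V^g/|X^g|$. The product in (1) is a quotient of two Galois conjugates, so it has norm $1$. Thus
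$$\overline{\log\rho}\,(g)=\dim V^g\cdot\log\ell,\qquad\text{that is,}\qquad\overline{\log\rho}=\frac{\log\ell}{p}\,Xf .$$
Here $(\log\ell)/p$ is a $p$-adic unit. By Lemma 3, it remains to show that (K) holds if and only if $\overline{\log\rho}=X\bar y$ for some $y\in R$.

Suppose (K) holds. Scale $u$ so that $\epsilon(u)=1$, and write $\rho\,\psi(u)/u=\exp(Xy)$. Taking logarithms and averaging gives $\overline{\log\rho}=X\bar y$.

Conversely, given such a $y$, put $r=\rho\exp(-Xy)$. Then $\overline{\log r}=0$. Evaluating at the identity shows that $r\in1+I$. Also $\log r=(\psi-1)z$ for some $z\in I\otimes\mathbb Q$. For large $a$,
$$r^{p^a}=\psi(\exp p^az)/\exp p^az .$$
So the class of $r$ in $(1+I)_\Gamma$ is torsion, and hence trivial. Therefore $r=u/\psi(u)$ for some $u\in1+I$, and (K) follows. ∎

## 6. Proof of Theorem D

For $X=p^t$, the condition in Theorem C(3) is $(*)$. So $(*)$ is necessary. By Theorem C(2), it is sufficient if $V^G\ne0$ or if some irreducible occurs at least $2t\exp(G)$ times.

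Assume $(*)$. By Lemma 3 there is $y\in R$ with
$$\bar y(g)=\frac{\dim V^g}{(p-1)p^{t-1}}.\tag{4}$$
The average of the conjugates of a $p$-power root of unity is $1$, $-1/(p-1)$ or $0$, according as its order is $1$, $p$ or larger. Hence
$$\overline V(g)=\frac{p\dim V^g-\dim V^{g^p}}{p-1},\qquad\text{so}\qquad\overline V=p^{t-1}\,\overline{(py-\psi^py)}.\tag{5}$$

In particular, the total multiplicity in $V$ of each Galois orbit is divisible by $p^{t-1}$. Up to $\sim$, some irreducible therefore occurs at least $p^{t-1}$ times. So $(*)$ is sufficient whenever $p^{t-1}\ge2t\exp(G)$. For each of the finitely many other values of $t$, only finitely many $V$ have all multiplicities below $2t\exp(G)$. This proves the finiteness assertion.

It remains to treat abelian $G$, where we construct the self map directly.

The spectrum $S/p^t$ has a unital multiplication for which the Bockstein $\delta=iq$ is a derivation [ArT]. For a virtual complex representation $W$, call $x\in\pi_W^G(S/p^t)$ **good** if its underlying $K$-theory Hurewicz image generates $\mathbb Z/p^t$. Products of good classes are good. Multiplication by a good class is an underlying $KU$-equivalence, hence a $KU_G$-equivalence.

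The first lemma is a geometric form of the classical congruence $[p](x)\equiv v_1x^p+\cdots \pmod p$.

**Lemma 4.** *For each one-dimensional character $\mu$ of $G$, there is a good class in $\pi^G_{p\mu-\mu^p}(S/p)$.*

*Proof.* It suffices to construct the class for the circle group $\mathbb T$ and its standard character $L$, and then pull it back along $\mu$.

Consider the Euler class $a\colon S^0\to S^{L^p}\wedge S/p$. Its restriction to $S(pL)_+$ lies in
$$[S(pL)_+,\,S^{L^p}\wedge S/p]^{\mathbb T}=[(\mathbb{CP}^{p-1})^{-L^p},\,S/p].$$
The Thom spectrum has cells in dimensions $-2,0,\dots,2p-4$. In this range the only nonzero homotopy group of $S/p$ is $\pi_0$. So the restriction is detected in mod $p$ cohomology, where it equals $c_1(L^p)=p\,c_1(L)=0$.

Hence $a$ extends to a map $x\colon S^{pL}\to S^{L^p}\wedge S/p$. Under the Thom isomorphisms, the $KU_{\mathbb T}$-Hurewicz image $r\in\mathbb F_p[L^{\pm1}]$ of $x$ satisfies
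$$r\,(1-L)^p=1-L^p .$$
Thus $r=1$, and $x$ is good. ∎

**Lemma 5.** *If $\pi_W^G(S/p^t)$ contains a good class, then so does $\pi^G_{pW}(S/p^{t+1})$.*

*Proof.* This is the usual Bockstein argument. Let $x$ be good, put $\alpha=qx\in\pi^G_{W-1}S$, and define $x^m=x\cdot x^{m-1}$. Permutations of the smash factors $S^W$ are homotopic to the identity, since $W$ is complex. The derivation property and bilinearity over $\pi^G_\star S$ give, by induction,
$$\delta(x^m)=m\,\alpha\,x^{m-1}.$$

The connecting map of $S/p\to S/p^{t+1}\to S/p^t$ is $\delta$ followed by reduction modulo $p$, so it kills $x^p$. Therefore $x^p$ lifts to $S/p^{t+1}$, and any lift is good. ∎

Now let $G$ be abelian. We claim that $y$ in (4) can be taken to be an actual representation.

Write $V=\bigoplus_i\lambda_i$, with $\lambda_i$ a character of order $o_i$. Then
$$\dim V^g=\sum_i\frac1{o_i}\sum_{\mu\in\langle\lambda_i\rangle}\mu(g).$$
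So the numbers $c_O=\langle\bar y,\chi_O\rangle\in\mathbb Z_p$ satisfy
$$(p-1)p^{t-1}c_O=|O|\sum_{i:\ O\subset\langle\lambda_i\rangle}\frac1{o_i}.$$

The right side is nonnegative and lies in $(p-1)\mathbb Z[1/p]$. For nontrivial $O$ this is because $(p-1)\mid|O|$. For the trivial orbit it is because the sum is congruent to $d$ modulo $p-1$. Hence each $c_O$ is a nonnegative integer, and we may take $y=\bigoplus_Oc_O\,\mu_O$.

Multiplying the classes of Lemma 4 over the summands of $y$ gives a good class in $\pi^G_{py-\psi^py}(S/p)$. Applying Lemma 5 repeatedly gives a good class in
$$\pi^G_{p^{t-1}(py-\psi^py)}(S/p^t).$$
By (5), $V\oplus p^{t-1}\psi^py\sim p^ty$. So this is a good class in degree $V$, and $V$ is a period of $p^t$. ∎

## 7. Examples

Let $p$ be odd.

**Regular representations.** Let $G$ be any nontrivial group of exponent $p$. By Theorem D, $m\,\mathbb C[G]$ is a period of $p^t$ if and only if $(p-1)p^t\mid m$. This does not depend on the order of $G$.

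**A noncyclic example with rational geometric fixed points.** Let $G=C_p\times C_p$, let $C$ run over its subgroups of order $p$, and put
$$X_0=\sum_C[G/C]-[G].$$
Then $|X_0^H|=p$ for $H\neq G$, and $|X_0^G|=0$. Let $V$ be $m$ times the reduced regular representation. Then $V$ is a period of $X_0$ if and only if $p\mid m$.

Necessity follows from Theorem C with $H=G$. For sufficiency, put $a=\ell^{m(p-1)}$, so that $p^2\mid a-1$, and apply Theorem A with
$$Y=\frac{a-1}{p^2}\sum_C[G/C]+\frac{a^{p+1}-1-(p+1)(a-1)}{p^3}\,[G].$$

**The embedding hypothesis in Theorem C is needed.** Keep $G=C_p\times C_p$. Let $X=2p-X_0$, and let $V=\mathbb C^{p-1}$ be trivial. Then $X=p$ in $R$, so (K) holds. We show that $V$ is not a period of $X$.

For $\alpha\in\pi_{2p-3}^GS$, let $\alpha^H\in\pi_{2p-3}S=\mathbb Z/p$ denote its geometric $H$-fixed points. We claim that
$$\alpha^1=\sum_C\alpha^C .$$
This is immediate for classes inflated from some $G/C$. By the tom Dieck splitting, it remains to check it on $\pi_{2p-3}(BG_+)$. There each $\alpha^C$ is zero. Also $\alpha^1=0$, because the transfer $BG_+\to S^0$ has Adams filtration at least $2$, while $\pi_{2p-3}S$ is detected in filtration $1$.

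Suppose $X\alpha=0$. We have $\Phi^CX=2p-[G/C]$, and $p$ kills $\pi^{G/C}_{2p-3}S$. So $\operatorname{tr}_1^{G/C}\alpha^C=0$. This transfer is injective by the tom Dieck splitting, so every $\alpha^C$ vanishes. Hence $\alpha^1=0$, and condition (i) of Lemma 1 fails.
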